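\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cw}{\mathcal W}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\al}{\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{A short proof of well-posedness for a non-linear 2D fractional wave equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We give a short, self-contained proof of Deya's local well-posedness theorem for the two-dimensional quadratic wave equation driven by a rough space-time fractional noise. The spectral density of the linear solution lies in $L^q(\R^2)$ for some $q<2$, and the convergence of all the stochastic terms follows from this fact by H\"older's and Young's inequalities. The remaining equation is solved with one product estimate.}

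\section{Introduction and main results}

This note is concerned with the stochastic wave model
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t^2u-\Delta u=\rho^2u^2+\dot B\ ,\qquad t\in[0,T]\ ,\ x\in\R^2\ ,\\
u(0,\cdot)=\phi_0\ ,\qquad \partial_tu(0,\cdot)=\phi_1\ .
\end{array}
\right.
\end{equation}
The data $\phi_0,\phi_1$ are deterministic, and $\rho$ is a fixed smooth real function, equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|\le2\}$. The noise is $\dot B=\partial_t\partial_{x_1}\partial_{x_2}B$, with $B$ as follows.

\begin{definition}
A fractional Brownian sheet of index $H=(H_0,H_1,H_2)\in(0,1)^3$ is a centered Gaussian field $B$ such that
$$\E[B_s(x)B_t(y)]=R_{H_0}(s,t)R_{H_1}(x_1,y_1)R_{H_2}(x_2,y_2)\ ,\qquad R_h(a,b)\triangleq\tfrac12\big(|a|^{2h}+|b|^{2h}-|a-b|^{2h}\big)\ .$$
\end{definition}

The roughness of the problem is measured by
$$\al_H\triangleq\tfrac32-(H_0+H_1+H_2)\ .$$
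White noise, for which $\al_H=0$, was treated on the torus by Gubinelli, Koch and Oh \cite{GKO}. Deya considered fractional noises with $\al_H<\frac14$ in \cite{D1}. In \cite{D2} he reached the range
\begin{equation}\label{hyp}
0<H_1,H_2<\tfrac34\ ,\qquad 1<H_0+H_1+H_2\le\tfrac54\ ,
\end{equation}
where $\frac14\le\al_H<\frac12$, and he showed that the variance of the Wick square diverges when $\al_H\ge\frac12$. Our aim is a simpler proof of his well-posedness theorem under \eqref{hyp}, which we assume throughout. No estimate from \cite{D1,D2} is used.

Oh and Okamoto \cite{OO} revisited the problem on the torus, for a noise that is white in time and isotropic in space. Through a multilinear smoothing estimate, they dispense with the third-order stochastic term when $\al_H<\frac5{12}$, and they construct its resonant part otherwise. As pointed out in \cite{LLLOT}, such smoothing is not needed for well-posedness in that setting. To our knowledge, the argument of \cite{D2} has remained the only one covering \eqref{hyp}. There the noise is also fractional in time, and its spectral density may be infinite on the coordinate axes.

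\subsection{Heuristic considerations}

Set $\jb x=(1+|x|^2)^{1/2}$ and $J^\beta=(1-\Delta)^{\beta/2}$. We write $\cw^{\beta,p}$ for the Sobolev space on $\R^2$ with norm $\|f\|_{\beta,p}=\|J^\beta f\|_{L^p}$, and $\cw^{\beta,p}_D$ for the space of restrictions to a compact domain $D$. The symbols $L^\infty_TE$ and $C_TE$ stand for $L^\infty([0,T];E)$ and $C([0,T];E)$. The wave kernel $G_t$ is the integrable, compactly supported function with Fourier transform $\sin(t|\eta|)/|\eta|$, and
$$(G*f)_t\triangleq\int_0^tG_{t-s}*f_s\,ds\ ,\qquad \Phi_t\triangleq\partial_t(G_t*\phi_0)+G_t*\phi_1\ .$$

We keep the expansion of \cite{D2}, which iterates the Da Prato--Debussche trick \cite{DPD}. Formally, let $\Psi=G*\dot B$, let $\Theta$ be the Wick square of $\Psi$, and put $Y=G*\Theta$ and $Z=Y\Psi$. The renormalized equation for $w=u-\Psi-Y$ is
\begin{equation}\label{eq-w}
w=\Phi+G*\big[\rho^2w^2+(\rho Y)^2+2(\rho w)(\rho Y)+2(\rho w)(\rho\Psi)+2\rho^2Z\big]\ .
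\end{equation}
The main task is to construct $\Theta$, $Y$ and $Z$. Their variances are integrals of products of copies of the spectral density $K$ of $\Psi$, which behaves like
$$|\eta_1|^{1-2H_1}|\eta_2|^{1-2H_2}\jb\eta^{-1-2H_0}\ .$$
In \cite{D2}, the basic such integral is estimated by splitting $\R^4$ according to the signs and relative sizes of the coordinates.

We discard the shape of $K$ and retain only that $K\in L^{1/(1-\theta)}$ for $\theta$ slightly above $\al_H$. The weight $\jb\eta^{-2\al}$ lies in the dual space $L^{1/\theta}$ as soon as $\al>\theta$. H\"older's inequality then controls one copy of $K$. Young's inequality controls two copies provided $2\theta\le1$, which accounts for the threshold $\al_H<\frac12$. The third-order term requires nothing more than these two bounds in succession.

\subsection{Stochastic constructions}

Write $z=(\xi,\eta)\in\R\times\R^2$, and let $\widehat W$ be the Fourier transform of a real white noise on $\R^3$. As in \cite{D2}, the sheet is given by its harmonizable representation, and is approximated by restricting the latter to $\cd^n\triangleq\{|\xi|\le2^n,\ |\eta|\le2^n\}$:
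$$B^n_t(x)\triangleq c_H\int_{\cd^n}\frac{e^{it\xi}-1}{|\xi|^{H_0+\frac12}}\,\frac{e^{ix_1\eta_1}-1}{|\eta_1|^{H_1+\frac12}}\,\frac{e^{ix_2\eta_2}-1}{|\eta_2|^{H_2+\frac12}}\,\widehat W(dz)\ .$$
Here $c_H>0$ is a normalizing constant. The field $B^n$ is smooth, and we may define
$$\Psi^n\triangleq G*\dot B^n\ ,\quad \sigma^n_t\triangleq\E[\Psi^n_t(x)^2]\ ,\quad \Theta^n\triangleq(\Psi^n)^2-\sigma^n\ ,\quad Y^n\triangleq G*\Theta^n\ ,\quad Z^n\triangleq Y^n\Psi^n\ .$$

\begin{proposition}\label{prop:stoch}
For all $\al>\al_H$, $T>0$, $2\le p<\infty$ and $\chi\in C_c^\infty(\R^2)$, the sequence $\chi\cdot(\Psi^n,\Theta^n,Y^n,Z^n)$ converges in
$$L^p\big(\Omega;\ C_T\cw^{-\al,p}\times C_T\cw^{-2\al,p}\times C_T\cw^{1-2\al,p}\times C_T\cw^{-\al,p}\big)\ .$$
\end{proposition}

The limits for different $\chi$ are consistent, so they define distribution-valued processes $(\Psi,\Theta,Y,Z)$. Taking $\chi=1$ near $D$ gives the convergence in the spaces $\cw^{\beta,p}_D$ stated in \cite[Proposition 1.3]{D2}. (Numbers refer to the October 2017 arXiv version.)

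\subsection{Main results}

The following definition and theorems are those of \cite[Section 1.3]{D2}.

\begin{definition}
A process $u$ is a Wick solution of \eqref{model} on $[0,T]$ if $w=u-\Psi-Y$ almost surely satisfies \eqref{eq-w} on $[0,T]$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp} and let $(\phi_0,\phi_1)\in\cw^{\frac12,2}\times\cw^{-\frac12,2}$. There is an almost surely positive random time $T_0$ such that \eqref{model} has exactly one Wick solution $u$ in $\Psi+Y+L^\infty_{T_0}\cw^{\frac12,2}$.
\end{theorem}

\begin{theorem}\label{thm:approx}
In the same setting, consider the equations
\begin{equation}\label{eq-n}
\partial_t^2u^n-\Delta u^n=\rho^2(u^n)^2-\sigma^n+(1-\rho^2)(\Psi^n)^2+\dot B^n\ ,\qquad (u^n,\partial_tu^n)(0,\cdot)=(\phi_0,\phi_1)\ .
\end{equation}
There is a constant $c^1_H>0$ such that, for every $t>0$,
\begin{equation}\label{sigma}
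\sigma^n_t\sim c^1_H\,t\,2^{2n\al_H}\qquad(n\to\infty)\ .
\end{equation}
Moreover, the following holds almost surely along a subsequence. For large $n$, equation \eqref{eq-n} has a unique mild solution $u^n\in L^\infty_{T_0}\cw^{\frac12,2}_{\mathrm{loc}}$, and $u^n\to u$ in $L^\infty_{T_0}\cw^{-\al,2}_D$ for every $\al>\al_H$ and every compact domain $D$.
\end{theorem}

\begin{remark}
Our starting point is \cite[Lemma 3.3]{D2}, where the fact that $K\in L^2$ is used at intermediate steps of the third-order estimate. Lowering the exponent below $2$ makes the other convolution estimates of that paper (Lemmas 3.2 and 3.4) unnecessary.

Controlling Wick powers through integrability in Fourier variables is a classical idea; see \cite{Simon}, and \cite[Remark 2.9]{OT} for stochastic wave equations. It is also standard to combine chaos expansions, hypercontractivity and Kolmogorov's criterion, and to bound a multiple integral by its unsymmetrized kernel \cite{Hairer,MWX,OZ}.

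What we add is the reduction of all four terms to a single $L^q$ norm. We also regard kernels as taking values in an algebra of H\"older functions of time. As a result, increments in $t$ and in $n$ need no separate expansion.
\end{remark}

\begin{remark}
The proofs use \eqref{hyp} only through $0<\al_H<\frac12$ and through the inequalities $2H_i-1<1-\theta$ ($i=1,2$) in Lemma \ref{lem:K}. Since $\theta$ may be taken arbitrarily close to $\al_H$, the bound $H_i<\frac34$ can be relaxed to $H_i<\frac14+\frac12(H_0+H_1+H_2)$.
\end{remark}

Section \ref{sec:det} solves \eqref{eq-w} pathwise and derives both theorems from Proposition \ref{prop:stoch} and \eqref{sigma}. These two statements are proved in Section \ref{sec:stoch}. Constants implicit in $\lesssim$ may depend on $H$, $T$, the cut-off functions and the exponents, but never on $n$ or on the frequencies.

\section{The deterministic remainder equation}\label{sec:det}

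In this section $\al\in(0,\frac12)$ is fixed and $T\le1$.

\subsection{Two preliminary estimates}

Since $|\sin(t|\eta|)|/|\eta|\lesssim\jb\eta^{-1}$ for $t\le1$, Plancherel's theorem gives the energy estimates
\begin{equation}\label{energy}
\|\Phi_t\|_{\frac12,2}\lesssim\|\phi_0\|_{\frac12,2}+\|\phi_1\|_{-\frac12,2}\ ,\qquad
\|(G*f)_t\|_{\frac12,2}\lesssim\int_0^t\|f_s\|_{-\frac12,2}\,ds\ .
\end{equation}
We also need one standard product rule, whose proof we include.

\begin{lemma}\label{lem:prod}
The product of Schwartz functions has a unique continuous extension satisfying
$$\|fg\|_{-\frac12,2}\lesssim\|f\|_{-\al,4}\,\|g\|_{\frac12,2}\ .$$
\end{lemma}

\begin{proof}
Let $f,g,\varphi$ be Schwartz functions with $\|g\|_{\frac12,2}=\|\varphi\|_{\frac12,2}=1$, and put $\tau_yg=g(\cdot+y)$. By Plancherel's theorem, $\|\tau_yg-g\|_{L^2}\lesssim\min(1,|y|^{\frac12})$. By Sobolev's embedding, $\|g\|_{L^4}\lesssim1$. The same bounds hold for $\varphi$. H\"older's inequality therefore shows that $v=g\varphi$ satisfies
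$$\|v\|_{L^{4/3}}\lesssim1\ ,\qquad\|\tau_yv-v\|_{L^{4/3}}\lesssim\min(1,|y|^{\frac12})\ .$$
Recall that $\|v\|_{\al,\frac43}\lesssim\|v\|_{L^{4/3}}+\|(-\Delta)^{\al/2}v\|_{L^{4/3}}$ (see \cite[Chapter V, \S3.2]{Stein}), and that
$$(-\Delta)^{\al/2}v=c_\al\int_{\R^2}\frac{v-\tau_yv}{|y|^{2+\al}}\,dy\ .$$
As $0<\al<\frac12$, we get $\|v\|_{\al,\frac43}\lesssim1$. Hence $|\int fg\varphi|\lesssim\|f\|_{-\al,4}$, and we conclude by duality and density.
\end{proof}

By density again, this product is the pointwise one when $f\in L^4$, and $f\cdot(\rho g)=(\rho f)\cdot g$.

\subsection{Solving the equation}

Set $\cx_T\triangleq L^\infty_T\cw^{\frac12,2}$, and let $\cy\triangleq L^\infty_1\cw^{-\al,4}\times L^\infty_1\cw^{-\frac12,2}$ carry the sum of the two norms. For $(V,F)\in\cy$, consider
\begin{equation}\label{eq-VF}
w=\Gamma_{V,F}(w)\triangleq\Phi+G*\big[(\rho^2w+V)\,w+F\big]\ .
\end{equation}

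\begin{proposition}\label{prop:det}
There is a constant $C\ge1$ with the following property. Let $R\ge\max(1,\|\Phi\|_{\cx_1})$ and $T_0=(10CR)^{-1}$. If $\|(V,F)\|_\cy\le R$, then \eqref{eq-VF} has a unique solution $w\in\cx_{T_0}$. On this ball of $\cy$, the map $(V,F)\mapsto w$ is Lipschitz.
\end{proposition}

\begin{proof}
We have $\|\rho^2w\|_{-\al,4}\lesssim\|w\|_{L^4}\lesssim\|w\|_{\frac12,2}$, so Lemma \ref{lem:prod} applies to the whole product in \eqref{eq-VF}. For two triples $(w,V,F)$ and $(\tilde w,\tilde V,\tilde F)$, the difference of the brackets is
$$\big(\rho^2(w+\tilde w)+V\big)(w-\tilde w)+(V-\tilde V)\tilde w+F-\tilde F\ .$$
Write $\|\cdot\|$ for the norm of $\cx_{T_0}$. By \eqref{energy}, there is $C\ge1$ such that, for any $T_0\le1$ and $t\le T_0$,
\begin{align}
\|\Gamma_{V,F}(w)\|&\le R+CT_0\big((\|w\|+R)\|w\|+R\big)\ ,\notag\\
\big\|\big(\Gamma_{V,F}(w)-\Gamma_{\tilde V,\tilde F}(\tilde w)\big)_t\big\|_{\frac12,2}&\le C\big(\|w\|+\|\tilde w\|+R\big)\int_0^t\|w_s-\tilde w_s\|_{\frac12,2}\,ds\notag\\
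&\qquad+CT_0\big(1+\|\tilde w\|\big)\|(V-\tilde V,F-\tilde F)\|_\cy\ .\label{diff}
\end{align}
With $T_0=(10CR)^{-1}$, the map $\Gamma_{V,F}$ preserves the ball $\{\|w\|\le2R\}$ and is a $\frac12$-contraction on it. It thus has a fixed point there, and \eqref{diff} gives the Lipschitz dependence. Finally, \eqref{diff} and Gronwall's lemma give uniqueness in the whole of $\cx_{T_0}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\al\in(\al_H,\frac12)$. Equation \eqref{eq-w} is \eqref{eq-VF} with
$$V\triangleq2\rho^2(\Psi+Y)\ ,\qquad F\triangleq(\rho Y)^2+2\rho^2Z\ .$$
Use Proposition \ref{prop:stoch} with $p\in\{2,4\}$ and $\chi\in\{\rho,\rho^2\}$. Since $1-2\al>0$, we have $\rho Y\in C_1L^4$, and hence $(\rho Y)^2\in C_1L^2$. We also have $\rho^2\Psi\in C_1\cw^{-\al,4}$ and $\rho^2Z\in C_1\cw^{-\al,2}$. Thus $(V,F)\in\cy$ almost surely.

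Now apply Proposition \ref{prop:det} with $R=1+\|\Phi\|_{\cx_1}+\|(V,F)\|_\cy$, and set $u=\Psi+Y+w$. The time $T_0$ is measurable, and so is $w$, as the limit of the Picard iterates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The estimate \eqref{sigma} is proved in Section \ref{sec:sigma}. Define $(V^n,F^n)$ from $(\Psi^n,Y^n,Z^n)$ as above, and put $w^n=u^n-\Psi^n-Y^n$. The right-hand side of \eqref{eq-n} equals
$$\dot B^n+\Theta^n+\rho^2\big((u^n)^2-(\Psi^n)^2\big)=\dot B^n+\Theta^n+(\rho^2w^n+V^n)\,w^n+F^n\ .$$
So $u^n$ is a mild solution of \eqref{eq-n} if and only if $w^n=\Gamma_{V^n,F^n}(w^n)$. By \eqref{energy} and the presence of $\rho$, any such $w^n$ in $L^\infty_{T_0}\cw^{\frac12,2}_{\mathrm{loc}}$ belongs to $\cx_{T_0}$.

By a diagonal argument, choose a subsequence along which the convergence in Proposition \ref{prop:stoch} is almost sure for $T=1$, for $p\in\{2,4\}$, for a sequence of exponents decreasing to $\al_H$, and for a sequence of functions $\chi$ equal to $1$ on larger and larger balls. Along it, $(V^n,F^n)\to(V,F)$ in $\cy$, so that eventually $\|(V^n,F^n)\|_\cy\le R$. Proposition \ref{prop:det} then provides a unique $w^n\in\cx_{T_0}$, and $w^n\to w$ in this space. The convergence of $u^n=\Psi^n+Y^n+w^n$ follows.
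\end{proof}

\section{Stochastic constructions}\label{sec:stoch}

The spaces in Proposition \ref{prop:stoch} grow with $\al$, so we may assume $\al<\frac12$. Fix $T>0$, and choose $\delta>0$ and $\theta$ such that
\begin{equation}\label{param}
\al_H+\delta<\theta<\al<\tfrac12\ .
\end{equation}

Let $\mathcal A$ be the space of $\delta$-H\"older functions $g:[0,T]\to\mathbb C$ with $g_0=0$, normed by
$$|g|_\delta\triangleq\sup_t|g_t|+\sup_{s\ne t}\frac{|g_t-g_s|}{|t-s|^\delta}\ .$$
For $r\ge0$, set $(\ci_rg)_t\triangleq\int_0^t\frac{\sin(sr)}r\,g_{t-s}\,ds$. Then
\begin{equation}\label{algebra}
|g\tilde g|_\delta\le|g|_\delta\,|\tilde g|_\delta\ ,\qquad|\ci_rg|_\delta\lesssim\jb r^{-1}|g|_\delta\ .
\end{equation}
For the second bound, extend $g$ by zero to negative times. Then $\ci_rg$ is an integral over $s\in[0,T]$ of translates of $g$, each of norm at most $|g|_\delta$.

The noise and the linear equation enter through the functions
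$$h(z)\triangleq\frac{-i\,c_H\,\xi\,\eta_1\eta_2}{|\xi|^{H_0+\frac12}|\eta_1|^{H_1+\frac12}|\eta_2|^{H_2+\frac12}}\ ,\qquad\gamma_t(\xi,r)\triangleq\int_0^t\frac{\sin((t-s)r)}r\,e^{is\xi}\,ds\ .$$
We set
$$a(z)\triangleq h(z)\,\gamma(\xi,|\eta|)\in\mathcal A\ ,\qquad K(\eta)\triangleq\int_\R|a(\xi,\eta)|_\delta^2\,d\xi\ ,$$
and note that $a(-z)=\overline{a(z)}$. The next lemma contains the only computation involving the Hurst indices that Proposition \ref{prop:stoch} requires. We shall use Peetre's inequality $\jb{x+y}^s\lesssim\jb x^s\jb y^{|s|}$.

\begin{lemma}\label{lem:K}
One has $K\in L^q(\R^2)$ for $q=1/(1-\theta)$.
\end{lemma}

\begin{proof}
We have $\partial_t\gamma_t=\int_0^t\cos((t-s)r)e^{is\xi}\,ds$. Write the sine and the cosine as sums of exponentials, and use $|\int_0^te^{is(\xi\pm r)}ds|\lesssim\jb{|\xi|-r}^{-1}$. This bounds $r|\gamma_t|$ and $|\partial_t\gamma_t|$. Since $\gamma_0=0$, it also bounds $|\gamma_t|$, and so
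\begin{equation}\label{gamma}
\jb r\,|\gamma_t(\xi,r)|+|\partial_t\gamma_t(\xi,r)|\lesssim\jb{|\xi|-r}^{-1}\ .
\end{equation}
By interpolation, $|\gamma(\xi,r)|_\delta\lesssim\jb r^{\delta-1}\jb{|\xi|-r}^{-1}$. Next,
\begin{equation}\label{xi}
\int_\R|\xi|^{1-2H_0}\jb{|\xi|-r}^{-2}\,d\xi\lesssim\jb r^{1-2H_0}\ .
\end{equation}
Indeed, the region $|\xi|\le1$ contributes $O(\jb r^{-2})$. Elsewhere, $|\xi|^{1-2H_0}\lesssim\jb r^{1-2H_0}\jb{|\xi|-r}^{|1-2H_0|}$ by Peetre's inequality, and $|1-2H_0|<1$. We obtain
$$K(\eta)\lesssim|\eta_1|^{1-2H_1}|\eta_2|^{1-2H_2}\jb\eta^{2\delta-1-2H_0}\ .$$
Since $2H_i-1<\frac12<1-\theta$ for $i=1,2$, the $q$-th power of the right-hand side is integrable on the unit disc and on the unit circle. Outside the disc, the right-hand side is comparable to a homogeneous function of degree $-2(1-\al_H-\delta)$. It remains to note that $q(1-\al_H-\delta)>1$ by \eqref{param}.
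\end{proof}

\subsection{Proof of Proposition \ref{prop:stoch}}

\subsubsection{Chaos expansions}

Let $I_k$ be the $k$-fold Wiener--It\^o integral with respect to $\widehat W$. We use two textbook facts (see \cite{Major}, or \cite[Sections 1.1.2 and 1.4]{Nualart} after a Fourier transform). First, $I_k$ is linear on $L^2((\R^3)^k;\mathbb C)$, and
\begin{equation}\label{hyper}
\|I_k(f)\|_{L^\ell(\Omega)}\le C_{k,\ell}\|f\|_{L^2}\qquad(2\le\ell<\infty)\ .
\end{equation}
Second, for $f,g\in L^2(\R^3)$ and symmetric $b\in L^2((\R^3)^2)$,
\begin{equation}\label{product}
\begin{aligned}
I_1(f)I_1(g)&=I_2(f\otimes g)+\int f(z)g(-z)\,dz\ ,\\
I_2(b)I_1(g)&=I_3(b\otimes g)+2\,I_1\Big(\int b(\cdot,z')g(-z')\,dz'\Big)\ .
\end{aligned}
\end{equation}
Being bounded and linear, $I_k$ commutes with deterministic (Bochner) integrals.

A \emph{kernel} of order $k$ is a map $f:(\R^3)^k\to\mathcal A$ that is jointly measurable in time and frequency. Let $\bar\eta$ denote the sum of its $k$ spatial frequencies, and put
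$$N_\beta(f)^2\triangleq\int_{(\R^3)^k}\jb{\bar\eta}^{2\beta}\,|f|_\delta^2\ .$$
When $f$ has bounded support and $N_0(f)<\infty$, define the random field
$$X[f]_t(x)\triangleq I_k\big(e^{ix\cdot\bar\eta}f_t\big)\ .$$
Convolution with $G_s$ multiplies $e^{ix\cdot\bar\eta}$ by $\sin(s|\bar\eta|)/|\bar\eta|$. Hence $G*X[f]=X[\ci_{|\bar\eta|}f]$.

Five kernels will be needed:
\begin{gather*}
f_1(z)\triangleq a(z)\ ,\qquad f_2(z,z')\triangleq a(z)a(z')\ ,\qquad f_3(z,z')\triangleq\ci_{|\eta+\eta'|}f_2(z,z')\ ,\\
f_4(z,z',z'')\triangleq f_3(z,z')\,a(z'')\ ,\qquad f_5(z)\triangleq2\int f_3(z,z')\,a(-z')\,dz'\ .
\end{gather*}
Let $f_j^n$ be defined in the same way, with $\mathbf 1_{\cd^n}a$ in place of $a$. Differentiating $B^n$ gives $\dot B^n_t(x)=I_1(\mathbf 1_{\cd^n}h\,e^{i(t\xi+x\cdot\eta)})$. Together with \eqref{product}, this yields
\begin{equation}\label{expansion}
\Psi^n=X[f_1^n]\ ,\qquad\Theta^n=X[f_2^n]\ ,\qquad Y^n=X[f_3^n]\ ,\qquad Z^n=X[f_4^n]+X[f_5^n]\ .
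\end{equation}

\subsubsection{Bounds on the kernels}

Put $\omega(\eta)\triangleq\jb\eta^{-2\al}$. By \eqref{param} and Lemma \ref{lem:K},
$$M\triangleq\|\omega\|_{L^{1/\theta}}\|K\|_{L^q}<\infty\ .$$
Since $\theta+\frac1q=1$ and $2\theta\le1$, H\"older's and Young's inequalities give
\begin{align}
\sup_{\zeta\in\R^2}\int\omega(\zeta+\eta)K(\eta)\,d\eta&\le M\ ,\label{holder}\\
\iint\omega(\eta+\eta')^2K(\eta)K(\eta')\,d\eta\,d\eta'&\le\|\omega^2\|_{L^{1/(2\theta)}}\|K\|_{L^q}^2=M^2\ .\label{young}
\end{align}

\smallskip\noindent\textit{First three components.} By \eqref{algebra}, we have $|f_2|_\delta\le|a(z)|_\delta|a(z')|_\delta$ and $|f_3|_\delta\lesssim\jb{\eta+\eta'}^{-1}|f_2|_\delta$. So \eqref{holder} and \eqref{young} give
$$N_{-\al}(f_1)^2\le M\ ,\qquad N_{1-2\al}(f_3)^2\lesssim N_{-2\al}(f_2)^2\le M^2\ .$$

\smallskip\noindent\textit{Fourth component.} Since $\al<\frac12$, we have $\jb\cdot^{-1}\le\omega$, and therefore
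$$|f_3(z,z')|_\delta\lesssim\omega(\eta+\eta')\,|a(z)|_\delta\,|a(z')|_\delta\ .$$
Applying \eqref{holder} to the inner integral and then \eqref{young}, we find
$$N_{-\al}(f_4)^2\lesssim\iint\omega(\eta+\eta')^2K(\eta)K(\eta')\Big(\int\omega(\eta+\eta'+\eta'')K(\eta'')\,d\eta''\Big)d\eta\,d\eta'\le M^3\ .$$
For the contraction, \eqref{holder} gives
\begin{equation}\label{contraction}
\int|f_3(z,z')|_\delta\,|a(-z')|_\delta\,dz'\lesssim|a(z)|_\delta\int\omega(\eta+\eta')K(\eta')\,d\eta'\le M\,|a(z)|_\delta\ .
\end{equation}
Thus $f_5$ is well defined, and $N_{-\al}(f_5)^2\lesssim M^2N_{-\al}(f_1)^2\le M^3$.

\subsubsection{Passage to the limit}

Let $(\beta_1,\dots,\beta_5)=(-\al,-2\al,1-2\al,-\al,-\al)$. We have shown that $N_{\beta_j}(f_j)<\infty$ for every $j$. For $j\le4$, the kernel $f_j^n$ is $f_j$ restricted to the set where all its arguments lie in $\cd^n$. For $j=5$,
$$|f_5(z)-f_5^n(z)|_\delta\le2\int\big(1-\mathbf 1_{\cd^n}(z)\mathbf 1_{\cd^n}(z')\big)\,|f_3(z,z')|_\delta\,|a(-z')|_\delta\,dz'\ .$$
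By \eqref{contraction}, this is $O(|a(z)|_\delta)$ uniformly in $n$, and it tends to $0$ for almost every $z$. In all cases, dominated convergence gives $N_{\beta_j}(f_j-f_j^n)\to0$.

Apply the next lemma to $f_j^m-f_j^n$. In view of \eqref{expansion}, it shows that the sequence in Proposition \ref{prop:stoch} is Cauchy, which completes the proof. \qed

\begin{lemma}\label{lem:transfer}
Let $\beta\in\R$, $2\le p<\infty$ and $\chi\in C_c^\infty(\R^2)$. For every kernel $f$ of order $k$ with bounded support and $N_0(f)<\infty$, the process $\chi X[f]$ has a version satisfying
$$\|\chi X[f]\|_{L^p(\Omega;C_T\cw^{\beta,p})}\lesssim N_\beta(f)\ ,$$
with a constant independent of $f$.
\end{lemma}

\begin{proof}
For $\zeta\in\R^2$, set
$$m(x,\zeta)\triangleq J^\beta\big(\chi\,e^{i\zeta\cdot}\big)(x)=\frac{e^{ix\cdot\zeta}}{(2\pi)^2}\int e^{ix\cdot\lambda}\jb{\zeta+\lambda}^\beta\,\widehat\chi(\lambda)\,d\lambda\ .$$
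Integration by parts with $1-\Delta_\lambda$ and Peetre's inequality give $|m(x,\zeta)|\lesssim\jb x^{-2}\jb\zeta^\beta$. Let $U_t=\chi X[f]_t$. Pairing with test functions shows that $J^\beta U_t(x)=I_k(m(x,\bar\eta)f_t)$.

Fix $\ell>\max(p,1/\delta)$. By Minkowski's inequality and \eqref{hyper},
$$\|U_t-U_s\|_{L^\ell(\Omega;\cw^{\beta,p})}\le\Big(\int\big\|I_k\big(m(x,\bar\eta)(f_t-f_s)\big)\big\|_{L^\ell(\Omega)}^p\,dx\Big)^{\frac1p}\lesssim N_\beta(f)\,|t-s|^\delta\ .$$
Since $\ell\delta>1$ and $U_0=0$, Kolmogorov's criterion \cite[Appendix A]{FV} provides a continuous version of $U$ with $\|U\|_{L^\ell(\Omega;C_T\cw^{\beta,p})}\lesssim N_\beta(f)$.
\end{proof}

\subsection{Proof of the estimate \eqref{sigma}}\label{sec:sigma}

Fix $t>0$ and write $L=2^n$. By \eqref{product}, $\sigma_t^n=\int_{\cd^n}|a_t(z)|^2\,dz$. The substitution $\eta=L\zeta$ turns this into
$$\sigma_t^n=c_H^2\,L^{2\al_H}\int_{|\zeta|\le1}\frac{|\zeta_1|^{1-2H_1}|\zeta_2|^{1-2H_2}}{|\zeta|^{1+2H_0}}\,\Lambda_L(L|\zeta|)\,d\zeta\ ,$$
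where
$$\Lambda_L(r)\triangleq\int_{|\xi|\le L}|\xi/r|^{1-2H_0}\,|r\gamma_t(\xi,r)|^2\,d\xi\ .$$
The fraction is integrable on the unit disc because $\al_H>0$, and $\Lambda_L(r)\lesssim1$ by \eqref{gamma} and \eqref{xi}. By dominated convergence, it suffices to show that $\Lambda_L(r)\to\pi t$ when $r=\kappa L$, with $\kappa\in(0,1)$ fixed and $L\to\infty$.

Plancherel's theorem gives
$$\int_\R|r\gamma_t(\xi,r)|^2\,d\xi=2\pi\int_0^t\sin^2(sr)\,ds\longrightarrow\pi t\ .$$
Let $\varepsilon>0$ be small. Use $|r\gamma_t|\lesssim||\xi|-r|^{-1}$ and substitute $\xi=ry$. This shows that the region $||\xi|-r|\ge\varepsilon r$ contributes $O_\varepsilon(1/r)$, both to the last integral and to $\Lambda_L(r)$. The complementary region lies in $\{|\xi|\le L\}$, and there $|\xi/r|^{1-2H_0}=1+O(\varepsilon)$. Letting $L\to\infty$ and then $\varepsilon\to0$ finishes the proof. \qed

\end{document}
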